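\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newcommand{\PP}{{\rm P}}
\newcommand{\EE}{{\rm E}}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\given}{\,|\,}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf An elementary analysis of the failure of\\ distributed empirical Bayes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Szab\'o and van Zanten showed that tuning a Gaussian prior by maximizing a sum of
local log-marginal likelihoods can lead to a sub-optimal contraction rate and to
credible sets with vanishing coverage. We give a short, self-contained proof,
based on one summation by parts and on Markov's inequality. It applies to signals of
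any amplitude and shows that the estimated regularity tends to infinity.
We also derive their results on six non-adaptive methods from a single variance bound.
\end{abstract}

\section{Introduction}

A distributed Bayesian method splits the data over $m$ machines, computes a
posterior on each of them and merges the results. In a nonparametric problem its
success depends on the way of merging and on the tuning of the prior.
\cite{svz} compared six such methods in a Gaussian sequence model. They found that
two of them match the non-distributed posterior, provided the regularity $\beta$
of the signal is known. Their analysis culminates in a theorem on what happens when it
is not. If the regularity of the prior is selected by the distributed marginal
likelihood of \cite{dn}, then for certain signals both the optimal rate and the
coverage of credible sets are lost. This result, their Theorem 4.2 together with
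Lemma 4.1, is our main subject. (Numbering, and our comments on proofs, refer to the
arXiv version of November 2017.)

The theorem has motivated the search for other ways to adapt, such as spatial
partitioning (\cite{shv}) and two-round protocols (\cite{kal}), but we know of no
proof other than the original one. That proof studies the derivative of the
log-marginal likelihood. From Section 5.3 of \cite{knapik} it imports a uniform lower
bound for the mean of the derivative and a maximal inequality for its fluctuations.
To apply these, an auxiliary function of the signal is estimated in two ranges of the
hyperparameter. The bias, variance and spread of the resulting posterior
are then analyzed separately.

We replace these steps by two observations. The first is that the criterion which is
minimized lies between two constant multiples of the local effective dimension.
Summation by parts reduces this, for all values of the hyperparameter at
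once, to the smallness of one random variable, whose mean is $O(m^{-1/2})$.
The criterion therefore prefers small dimensions, and the selected regularity tends to
infinity. The second observation is that so smooth a prior erases the signal
completely. It then suffices to bound the second moment of the posterior about
\emph{zero}, which settles rate and coverage together. We need no result on
non-distributed empirical Bayes and no maximal inequality.

The difficult signal and the explicit forms of the posteriors are those of \cite{svz}.
Summation by parts is a classical way to handle monotone weights in the
selection of smoothing parameters, see \cite{speckman} and \cite{li}.
Comparing values of a marginal likelihood, instead of differentiating it, is also the
approach of the general theory of \cite{rs}. Our contribution is the
two-sided bound \eqref{eq: sandwich} and the short route from it to the theorem.

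Section \ref{sec: model} describes the model and the posteriors. For completeness,
Section \ref{sec: nonadapt} treats the non-adaptive methods. The main theorem is
stated in Section \ref{sec: adapt}. Proofs are in Appendices \ref{app: nonadapt} and
\ref{app: adapt}. The proof of the main theorem does not depend on
Section \ref{sec: nonadapt} or Appendix \ref{app: nonadapt}.

\section{Distributed signal-in-white-noise model}\label{sec: model}

Fix $\sigma>0$ and write $\nu=n/\sigma^2$ and $k=\nu/m$ for the total and the local
precision. Machine $j=1,\dots,m$ observes
\[
Y^j_i=\theta_{0,i}+k^{-1/2}Z^j_i,\qquad i=1,2,\dots,
\]
with independent standard normal $Z^j_i$. The full data are denoted by $\bY$. The
averages $Y_i=m^{-1}\sum_jY_i^j$ are independent and $N(\theta_{0,i},1/\nu)$-distributed.
The signal belongs to
\[
H^\beta(M)=\Big\{\theta\in\ell^2:\ \sup_i i^{1+2\beta}\theta_i^2\le M^2\Big\},
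\]
a class with minimax rate $\eps_n=n^{-\beta/(1+2\beta)}$ for the $\ell^2$-norm
$\|\cdot\|$. Constants implicit in $\lesssim$ and $\asymp$ do not depend on $n$, $m$
or $\theta_0\in H^\beta(M)$.

All posteriors below are expressed through the weights
\begin{equation}\label{eq: w}
w(t)=\frac1{1+(t/K)^p},\qquad t\ge1,
\end{equation}
where $p\ge1$, and $K\ge1$ is the effective dimension. They satisfy
\begin{equation}\label{eq: wbounds}
w(t)\le\frac Kt,\qquad \sum_i w(i)^2\ge\frac K8,\qquad
\sum_iw(i)\le-\sum_i\log(1-w(i))\le c_pK,
\end{equation}
where $c_p=\int_0^\infty\log(1+x^{-p})\,dx$ is finite for $p>1$. Indeed,
$w(t)\le\min\{1,(K/t)^p\}$; the first $\lfloor K\rfloor\ge K/2$ weights are at least
$1/2$; and the last sum is bounded by the integral over $(0,\infty)$ of the decreasing
function $\log(1+(K/t)^p)$.

Suppose every machine uses the prior $\bigotimes_iN(0,\tau i^{-1-2\alpha})$ and raises
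its likelihood to a power $\eta$. By conjugacy the $j$th local posterior is
\begin{equation}\label{eq: local}
\bigotimes_iN\Big(w(i)Y^j_i,\ \frac{w(i)}{\eta k}\Big),
\qquad p=1+2\alpha,\quad K^p=\eta\tau k.
\end{equation}
These measures $\mu_j$ are translates of one centered measure $\rho$ by vectors $a_j$.
Their Wasserstein barycenter, the minimizer of $\mu\mapsto\sum_jW_2^2(\mu,\mu_j)$, is
the translate of $\rho$ by $m^{-1}\sum_ja_j$. To see this, let $\mu$ have mean $a$ and
centered version $\mu^\circ$. Expanding the square under any coupling gives the
well-known identity
\[
W_2^2(\mu,\mu_j)=\|a-a_j\|^2+W_2^2(\mu^\circ,\rho),
\]
and the sum over $j$ is minimal exactly when $a=m^{-1}\sum_ja_j$ and $\mu^\circ=\rho$.

Finally, fix $\gamma\in(0,1)$. For a global posterior $\Pi(\cdot\given\bY)$ with mean
$\hat\theta$, define $r_\gamma$ by
$\Pi(\|\theta-\hat\theta\|\le r_\gamma\given\bY)=1-\gamma$. The credible ball
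inflated by a factor $L>0$ is
$\hat C(L)=\{\theta:\|\theta-\hat\theta\|\le Lr_\gamma\}$.

\section{Results for non-adaptive procedures}\label{sec: nonadapt}

The six methods are listed in Table \ref{tab}. They use $\alpha=\beta$ and $\tau=1$,
except for method III, which uses a fixed $\alpha>0$ and
$\tau=mn^{2(\alpha-\beta)/(1+2\beta)}$. Every merging rule averages the means in
\eqref{eq: local}. Averaging independent draws, or taking the normalized product of the
densities in each coordinate, divides the variances by $m$. The barycenter and the
normalized geometric mean of the densities leave them unchanged. So in all cases
\begin{equation}\label{eq: global}
\Pi(\cdot\given\bY)=\bigotimes_iN\big(w(i)Y_i,\ s\,w(i)/\nu\big),
\end{equation}
with $p=1+2\alpha$ and with $K$ and $s$ as in the table.

\begin{table}[ht]
\centering
\begin{tabular}{|lclcc|}
\hline
Method & $\eta$ & Merging rule & $K^p$ & $s$\\
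\hline\hline
I & $1$ & average of draws & $k$ & $1$\\
II & $m$ & average of draws & $\nu$ & $1/m$\\
III & $1$ & average of draws & $\sigma^{-2}n^{p/(1+2\beta)}$ & $1$\\
IV & $m$ & barycenter & $\nu$ & $1$\\
V & $1$ & product of densities & $k$ & $1$\\
VI & $1$ & geometric mean of densities & $k$ & $m$\\
\hline
\end{tabular}
\caption{The non-adaptive methods.}\label{tab}
\end{table}

The next theorem collects Theorems 3.1--3.6 of \cite{svz}. Write
$\theta^*_i=Mi^{-1/2-\beta}$ and $\delta_n=(n/m)^{-\beta/(1+2\beta)}$.

\begin{theorem}[non-adaptive methods]\label{thm: nonadapt}
Let $\beta,M>0$, and for method III assume $\beta<1+2\alpha$. Let $n\to\infty$, and for
methods I, V and VI also $n/m\to\infty$.
\begin{enumerate}
\item[(i)] For methods II, III and IV and every $M_n\to\infty$,
\[
\sup_{\theta_0\in H^\beta(M)}\EE_{\theta_0}\Pi(\|\theta-\theta_0\|\ge M_n\eps_n\given\bY)\to0.
\]
\item[(ii)] For methods I, V and VI and small enough $c>0$,
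\[
\EE_{\theta^*}\Pi(\|\theta-\theta^*\|\le c\delta_n\given\bY)\to0.
\]
\item[(iii)] For methods III, IV and VI and large enough $L$,
\[
\sup_{\theta_0\in H^\beta(M)}\PP_{\theta_0}(\theta_0\notin\hat C(L))\to0.
\]
\item[(iv)] If also $m\to\infty$, then $\PP_{\theta_0}(\theta_0\in\hat C(L))\to0$ for
every $L$, for method II with any $\theta_0\in H^\beta(M)$, and for methods I and V with
$\theta_0=\theta^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{sec: proof nonadapt}.
\end{proof}

The original statement for method III includes the endpoint $\beta=1+2\alpha$, although
its proof assumes strict inequality. The endpoint has to be excluded: our proof shows
that (i) and (iii) are false there, because of a logarithmic factor in the bias.

\section{Results for adaptive procedures}\label{sec: adapt}

Now let $\beta$ be unknown and take $\tau=1$. Under the prior with regularity $\alpha$
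the data of machine $j$ have law $\bigotimes_iN(0,k^{-1}+i^{-1-2\alpha})$. The
log-likelihood relative to $\bigotimes_iN(0,k^{-1})$ is
\begin{equation}\label{eq: ell}
\ell_j(\alpha)=-\frac12\sum_i\Big(\log\Big(1+\frac k{i^{1+2\alpha}}\Big)
-\frac{k^2(Y^j_i)^2}{k+i^{1+2\alpha}}\Big).
\end{equation}
Let $\hat\alpha$ be any measurable maximizer of $\sum_j\ell_j$ on $[0,\log n]$.
Method VII is method IV with $\hat\alpha$ in the place of $\beta$. By
Section \ref{sec: model} its global posterior is
\begin{equation}\label{eq: VII}
\Pi_{VII}(\cdot\given\bY)=\bigotimes_iN(\hat v_iY_i,\ \hat v_i/\nu),
\qquad \hat v_i=\frac{\nu}{\nu+i^{1+2\hat\alpha}}.
\end{equation}
(If $\hat\alpha=0$ this is not a measure on $\ell^2$. Any convention may be used on
that event, whose probability will tend to zero.)

The difficult signals, which depend on $n$ and $m$, are the $\theta_0\in H^\beta(M)$ with
\begin{equation}\label{eq: signal}
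\theta_{0,i}^2=M^2i^{-1-2\beta}\,1_{\{i\ge N\}},\qquad
N^{1+2\beta}=k\sqrt m=\frac n{\sigma^2\sqrt m}.
\end{equation}
Lemma 4.1 of \cite{svz} says that $\hat\alpha\ge\beta+1/2$ with probability tending to
one if $M$ is small. In fact $\hat\alpha$ exceeds every fixed level, for every $M$.

\begin{lemma}\label{lem: main}
Let $\beta,M,A>0$ and let $\theta_0$ satisfy \eqref{eq: signal}. There is a constant
$C=C(A,M)$ such that, for all large enough $n/m$,
\[
\PP_{\theta_0}(\hat\alpha\le A)\le C/\sqrt m.
\]
\end{lemma}

\begin{proof}
See Section \ref{sec: proof lemma}.
\end{proof}

As a result the posterior concentrates around the origin, on a scale much smaller
than $\|\theta_0\|$. This gives Theorem 4.2 of \cite{svz}.

\begin{theorem}[distributed marginal likelihood + barycenters]\label{thm: main}
Let $\beta,M>0$, let $\theta_0$ satisfy \eqref{eq: signal}, and let $m\to\infty$ and
$n/m\to\infty$. Then, for some $c>0$,
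\[
\EE_{\theta_0}\Pi_{VII}\Big(\|\theta-\theta_0\|\le c\,(n/\sqrt m)^{-\frac\beta{1+2\beta}}
\,\Big|\,\bY\Big)\to0,
\]
and $\PP_{\theta_0}(\theta_0\in\hat C(L))\to0$ for every $L>0$.
\end{theorem}

\begin{proof}
See Section \ref{sec: proof main}.
\end{proof}

The freedom to choose $A$ also matters for the range of $m$. With only
$\hat\alpha\ge\beta+1/2$ available, the original proof uses that
$\sum_{i\ge N}i^{3+2\beta}/(\nu+i^{2+2\beta})^2$ has order $N^{-2\beta}$. This sum is
$O(n^{-\beta/(1+\beta)})$, so that step requires $m\lesssim n^{1/(1+\beta)}$.
The proof given here covers the whole stated range.

\appendix

\section{Proofs for Section \ref{sec: nonadapt}}\label{app: nonadapt}

\subsection{Proof of Theorem \ref{thm: nonadapt}}\label{sec: proof nonadapt}

In all cases $p>1$ is fixed and $K\to\infty$. Let $G$ have independent Gaussian
coordinates with mean vector $g\in\ell^2$ and variances $u_i=aw(i)^2+bw(i)$, where
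$a,b\ge0$ and $a+b>0$. By \eqref{eq: wbounds},
$(a+b)K/8\le\sum u_i\le c_p(a+b)K$. Since $u_i\le a+b$,
\[
\Var\|G\|^2=\sum_i(2u_i^2+4u_ig_i^2)\le4(a+b)\,\EE\|G\|^2\le\frac{32}K\big(\EE\|G\|^2\big)^2.
\]
By Chebyshev's inequality, $\|G\|^2\asymp\|g\|^2+(a+b)K$ with probability $1-O(1/K)$.

Draw $\bY$ from $\PP_{\theta_0}$ and then $\theta$ from \eqref{eq: global}. The vector
$\theta-\hat\theta$ is independent of $\bY$. We can thus take for $G$ each of
$\hat\theta-\theta_0$, $\theta-\hat\theta$ and their sum, with $(a,b)$ equal to
$(1/\nu,0)$, $(0,s/\nu)$ and $(1/\nu,s/\nu)$. With probability tending to one, uniformly
in $\theta_0$, this gives
\begin{equation}\label{eq: three}
\|\hat\theta-\theta_0\|^2\asymp B(\theta_0)+\frac K\nu,\qquad
r_\gamma^2\asymp\frac{sK}\nu,\qquad
\|\theta-\theta_0\|^2\asymp B(\theta_0)+\frac{(1+s)K}\nu,
\end{equation}
where $B(\theta_0)=\sum(1-w(i))^2\theta_{0,i}^2$. For $\theta_0\in H^\beta(M)$ and $\beta<p$,
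\begin{equation}\label{eq: bias}
B(\theta_0)\le B(\theta^*)\asymp K^{-2p}\sum_{i\le K}i^{2p-1-2\beta}+\sum_{i>K}i^{-1-2\beta}
\asymp K^{-2\beta}.
\end{equation}

For methods II--IV we have $K^{-2\beta}\asymp K/\nu\asymp\eps_n^2$ and $s\le1$. So both
distances in \eqref{eq: three} have order $\eps_n$, while $r_\gamma\asymp\sqrt s\,\eps_n$.
For methods I, V and VI we have $K^{-2\beta}=mK/\nu\asymp\delta_n^2$ and $s\le m$. So both
distances are $O(\delta_n)$, and of exact order $\delta_n$ at $\theta^*$, while
$r_\gamma\asymp\sqrt{s/m}\,\delta_n$. Inserting $s$ from Table \ref{tab} gives (i)--(iv).

For method III with $\beta=p$, the sums in \eqref{eq: bias} give
$B(\theta^*)\asymp K^{-2\beta}\log K$ instead. At $\theta^*$ both distances then have
order $\eps_n\sqrt{\log n}$, while $r_\gamma\asymp\eps_n$. Hence (i) and (iii) fail at
this endpoint. \qed

\section{Proofs for Section \ref{sec: adapt}}\label{app: adapt}

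Throughout, $n/m$ is large enough that $k\ge1$, and hence $N\ge1$.

\subsection{Proof of Lemma \ref{lem: main}}\label{sec: proof lemma}

Define the following quantities, none of which involves $\alpha$:
\[
X_i=\frac km\sum_{j=1}^m(Y^j_i)^2-1,\qquad T(t)=\sum_{i\le t}X_i,\qquad
R=\int_1^\infty\frac{|T(t)|}{t^2}\,dt.
\]
The $X_i$ are independent, with means $k\theta_{0,i}^2\le M^2$ and variances
$(2+4k\theta_{0,i}^2)/m$. Therefore
$\EE_{\theta_0}|T(t)|\le\sum_{i\le t}k\theta_{0,i}^2+\sqrt{(2+4M^2)t/m}$. Integrating,
and using $\sum_{i\ge N}i^{-2-2\beta}\le2N^{-1-2\beta}=2/(k\sqrt m)$, we get
\begin{equation}\label{eq: R}
\EE_{\theta_0}R\le\sum_i\frac{k\theta_{0,i}^2}i+2\sqrt{\frac{2+4M^2}m}
\le\frac{2M^2+2\sqrt{2+4M^2}}{\sqrt m}.
\end{equation}

For $\alpha\ge0$, let $w$ be given by \eqref{eq: w} with $p=1+2\alpha$ and $K=k^{1/p}$.
By \eqref{eq: ell}, $\hat\alpha$ minimizes
\[
\Lambda(\alpha)=-\frac2m\sum_j\ell_j(\alpha)
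=\sum_i\Big(-\log(1-w(i))-w(i)(1+X_i)\Big).
\]
Summation by parts gives
\[
\sum_{i\le d}w(i)X_i=w(d)T(d)-\int_1^dw'(t)T(t)\,dt.
\]
The $X_i$ have bounded variances and means tending to zero, so $T(d)/d\to0$ almost
surely as $d\to\infty$, by the strong law of large numbers. Moreover $w(d)\le K/d$ and
$|w'(t)|=pw(t)(1-w(t))/t\le pK/t^2$. Hence almost surely, for all $\alpha\ge0$
simultaneously, the series $\sum w(i)X_i$ converges and is at most $pKR$. This yields
\begin{equation}\label{eq: sandwich}
\Big(\frac1{16}-pR\Big)K\le\Lambda(\alpha)\le c_pK.
\end{equation}
Here the lower bound uses $-\log(1-w)-w\ge w^2/2$, the upper bound uses $1+X_i\ge0$,
and the resulting sums are bounded by \eqref{eq: wbounds}.

On the event $R\le1/(32(1+2A))$ it follows that
\[
\inf_{0\le\alpha\le A}\Lambda(\alpha)\ge\frac1{32}k^{1/(1+2A)}
>c_{3+2A}\,k^{1/(3+2A)}\ge\Lambda(A+1),
\]
as soon as $k$ exceeds a constant depending on $A$. For large $n/m$ we also have
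$A+1\le\log n$, so $\hat\alpha>A$ on this event. By Markov's inequality its complement
has probability at most $32(1+2A)\EE_{\theta_0}R$, and \eqref{eq: R} finishes the
proof. \qed

\subsection{Proof of Theorem \ref{thm: main}}\label{sec: proof main}

We have $\|\theta_0\|\asymp N^{-\beta}\asymp(n/\sqrt m)^{-\beta/(1+2\beta)}$. We first
show that
\begin{equation}\label{eq: collapse}
D/\|\theta_0\|^2\to0\ \text{ in probability},\qquad\text{where }\
D=\int\|\theta\|^2\,\Pi_{VII}(d\theta\given\bY).
\end{equation}
Put $q=3+4\beta$ and $v_i=\nu/(\nu+i^q)$. By Lemma \ref{lem: main},
$1+2\hat\alpha>q$ with probability tending to one. On that event
$\hat v_i^2\le\hat v_i\le v_i$, so \eqref{eq: VII} gives
$D\le Q:=\sum_iv_i(Y_i^2+1/\nu)$. The signal vanishes for $i<N$, so by
\eqref{eq: wbounds}
\[
\EE_{\theta_0}Q=\sum_{i\ge N}v_i\theta_{0,i}^2+\frac2\nu\sum_iv_i
\le\nu N^{-q}\|\theta_0\|^2+2c_q\,\nu^{-1+1/q}.
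\]
Both terms are $o(\|\theta_0\|^2)$. For the first, $\nu=km\le k^2m=N^{q-1}$ and
$N\to\infty$. For the second, $N^{1+2\beta}\le\nu$ gives
$\|\theta_0\|^2\gtrsim\nu^{-1+1/(1+2\beta)}$, and $q>1+2\beta$. Markov's inequality now
proves \eqref{eq: collapse}.

If $\|\theta-\theta_0\|\le\|\theta_0\|/2$, then $\|\theta\|\ge\|\theta_0\|/2$. Hence
\[
\Pi_{VII}\big(\|\theta-\theta_0\|\le\|\theta_0\|/2\given\bY\big)\le4D/\|\theta_0\|^2,
\]
and the first assertion follows from \eqref{eq: collapse} by bounded convergence.
Furthermore, $\|\hat\theta\|^2\le D$ and
$\gamma r_\gamma^2\le\int\|\theta-\hat\theta\|^2\,\Pi_{VII}(d\theta\given\bY)\le D$.
So $\theta_0\in\hat C(L)$ implies
\[
\|\theta_0\|\le\|\hat\theta\|+Lr_\gamma\le(1+L/\sqrt\gamma)\sqrt D.
\]
By \eqref{eq: collapse} the probability of this event tends to zero. \qed

\end{document}
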